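\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\newcommand{\norm}[1]{\lVert #1 \rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title{The Niiro--Sawashima theorem on operator algebras}
\author{Claude}
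\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive operator on a Banach lattice is quasi-compact as soon as its spectral radius is a Riesz point. On $C^*$-algebras, an analogue of this theorem has been known since 1984 for identity preserving Schwarz maps.

We determine what happens without such a normalisation, both on $C^*$-algebras and on noncommutative $L^p$-spaces. The theorem holds, for poles of any order, for every sum of a $2$-positive and a $2$-copositive operator, and in particular for every completely positive one. It holds for all positive operators if and only if the algebra is of type~I.

The same dichotomy governs the Komorn\'{\i}k--Lasota theorem on Markov operators with a weakly compact attractor.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Positivity and quasi-compactness}

Let $T$ be a positive operator whose spectral radius $r(T)$ is a pole of the resolvent with finite-dimensional spectral space. Must every spectral value of modulus $r(T)$ be such a pole? This question goes back to Schaefer. On Banach lattices the answer is affirmative, by work of Niiro and Sawashima \cite{NS} and of Lotz and Schaefer \cite{LS}; see \cite[Theorem~V.5.5]{Schaefer}. Information at a single point of the spectrum thus produces a spectral gap. Lin \cite{Lin} deduced that uniformly ergodic positive operators with finite-dimensional fixed space are quasi-compact. More recent versions, again on Banach lattices, cover eventually positive operators \cite[Theorem~4.1]{AG} and bounded representations of commutative semigroups \cite{GHK}.

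There is a counterpart for the strong operator topology. Extending a result of Lasota, Li and Yorke \cite{LLY}, Komorn\'{\i}k and Lasota \cite{Kom,KL} proved that a Markov operator on $L^1$ has finite-dimensional asymptotics if the orbits of all densities come sufficiently close to one weakly compact set.

\subsection*{The noncommutative problem}

Perron--Frobenius theory on operator algebras was developed in \cite{EHK,AHK} and in a series of papers by Groh \cite{Groh83,Groh84,Groh84b}; see also \cite[Part~D]{Nagel}. The closest earlier result on Schaefer's question is \cite[Theorem~3.3]{Groh84}: an identity preserving Schwarz map on a $C^*$-algebra is quasi-compact if it is uniformly ergodic with finite-dimensional fixed space.

This leaves two questions, and to the best of our knowledge both have remained open. First, can one dispense with the normalisation? It forces $T$ to be a contraction, whereas even the completely positive map $x\mapsto axa^*$ has a pole of higher order when $a$ is a non-trivial unipotent matrix. Second, when is positivity alone sufficient, as it is in the commutative case?

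Attractors of Markov operators on preduals of von Neumann algebras have been studied in \cite{EW,Emelyanov,KLu}. The passage from weak to norm compactness is understood when order intervals are norm compact, which is the case for atomic algebras; compare \cite{GW}. We are not aware of a Komorn\'{\i}k--Lasota theorem for general von Neumann algebras.

\subsection*{Contributions}

We answer both questions and obtain the corresponding results for attractors.

\begin{enumerate}[(i)]
\item On every $C^*$-algebra and every noncommutative $L^p$-space, the Niiro--Sawashima theorem holds for sums of a $2$-positive and a $2$-copositive operator (Theorem~\ref{thm:ns}). There is no assumption on the norm, on the pole order or on irreducibility. For $2$-positive operators we also find all possible peripheral spectra, with their multiplicities.

\item The theorem holds for all positive operators exactly when the algebra is of type~I (Theorem~\ref{thm:type-I}).

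\item Both statements have analogues for the Komorn\'{\i}k--Lasota theorem (Theorem~\ref{thm:kl}).
\end{enumerate}

Section~\ref{sec:normal-form} removes poles of higher order by passing to a limit of operators similar to $T$. Section~\ref{sec:dimension} contains two dimension estimates, which we apply to eigenspaces of an ultrapower of $T$. The detection of Riesz points through such eigenspaces is due to Groh \cite{Groh84} and was refined in \cite{Caselles,Glueck}. On Banach lattices, domination by a positive finite rank projection already bounds their dimension \cite[Lemma~4.3 and Theorem~4.4]{AG}. We use the same kind of domination, but on operator algebras it does not suffice by itself, as Proposition~\ref{prop:spin} shows.

\subsection*{Notation and terminology}

All Banach spaces are complex, $T'$ is the dual of an operator $T$, and $\bbT$ is the unit circle. A \emph{Riesz point} of $T$ is a pole of the resolvent whose spectral projection has finite rank. We denote this rank by $m(\lambda,T)$, and we put $m(\lambda,T)=0$ on the resolvent set and $m(\lambda,T)=\infty$ at all remaining points. We scale our operators so that $r(T)=1$, and call $T$ \emph{quasi-compact} if $m(\lambda,T)<\infty$ for all $\lambda\in\bbT$. Equivalently, the essential spectral radius is less than $1$.

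Throughout, $M$ is a von Neumann algebra, $1\le p<\infty$, and $L^p(M)$ is Haagerup's $L^p$-space. Thus $L^1(M)$ is the predual of $M$, and for $M=\calL(H)$ one obtains the Schatten classes. We fix a free ultrafilter $\calU$ on $\bbN$. The facts that we need about these spaces and their ultrapowers are stated in the appendix.

Let $E$ be a $C^*$-algebra or a space $L^p(M)$. An operator $T\in\calL(E)$ is \emph{$2$-positive} if $[Tx_{ij}]\ge0$ for every positive matrix $[x_{ij}]\in M_2(E)$, and \emph{$2$-copositive} if $[Tx_{ji}]\ge0$ for every such matrix. A sum of one operator of each kind is called \emph{$2$-decomposable}. This class contains all completely positive and all decomposable maps. The three properties pass to dual operators.

If $T$ is positive, $x\ge0$ and $|\mu|>r(T)$, then the real and imaginary parts of $(\mu-T)^{-1}x$ lie between $\pm(|\mu|-T)^{-1}x$, by the Neumann series. Hence
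\begin{equation}\label{eq:resolvent}
\norm{(\mu-T)^{-1}}\le 8\,\norm{(|\mu|-T)^{-1}}.
\end{equation}
In particular $r(T)$ is a spectral value. If it is a pole, then no other pole of the same modulus has larger order.

\section{A Frobenius normal form for positive operators}
\label{sec:normal-form}

In this section $E=L^p(M)$. We call a positive operator $T\in\calL(E)$ \emph{recurrent} if there are $h\in L^p(M)_+$ and $g\in L^{p'}(M)_+$, both with support $1$, such that $Th=h$ and $T'g=g$. As far as the peripheral spectrum is concerned, these are the only operators we have to study.

\begin{theorem}[Reduction to recurrent operators]\label{thm:reduction}
Let $T\in\calL(E)$ be positive with $r(T)=1$ and $m(1,T)<\infty$. Then there are a projection $q\in M$ and a recurrent operator $\widetilde T$ on $L^p(qMq)$ such that $r(\widetilde T)=1$ and
\[
m(\lambda,\widetilde T)=m(\lambda,T)\qquad\text{for all }\lambda\in\bbT.
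\]
If $T$ is $2$-positive or $2$-decomposable, then $\widetilde T$ has the same property.
\end{theorem}

We first bring $T$ into triangular form, as one does with invariant ideals in the lattice case. For a projection $q\in M$, let $T_q$ be the operator $x\mapsto q(Tx)q$ on $qEq=L^p(qMq)$. A projection $e$ is \emph{invariant} if $T(eEe)\subseteq eEe$.

\begin{lemma}\label{lem:corner}
Let $T$ be positive, let $e$ be invariant and put $f=1-e$. Then $f(Tx)f=T_f(fxf)$ for all $x\in E$.
\end{lemma}

\begin{proof}
Both sides vanish on $eEe$ and agree on $fEf$. The space $eEf+fEe$ is spanned by the elements $y+y^*$ with $y\in eEf$. As $|y^*|\in eEe$, Proposition~\ref{prop:Lp}(c) gives
\[
\pm fT(y+y^*)f\le t^{-1}f(T|y|)f\qquad\text{for all }t>0.
\]
Letting $t\to\infty$, we obtain $fT(y+y^*)f=0$.
\end{proof}

So $T$ leaves $\{x: fxf=0\}$ invariant, and it induces $T_f$ on the quotient.

\begin{lemma}\label{lem:chain}
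Let $T$ be positive with $r(T)\le1$ and $m(1,T)<\infty$. There are invariant projections $0=e_0\le\dots\le e_n=1$ such that, for each $q_i:=e_i-e_{i-1}$, either $r(T_{q_i})<1$ or $T_{q_i}$ is recurrent.
\end{lemma}

\begin{proof}
We use induction on $m(1,T)$. If $m(1,T)=0$, then $r(T)<1$ and the trivial chain works. Otherwise $1$ is a pole of some order $k\ge1$. The operator $\lim_{r\downarrow1}(r-1)^k(r-T)^{-1}$ is positive and non-zero, and its range and that of its dual consist of fixed vectors. So $T$ and $T'$ both have non-zero positive fixed vectors.

Let $h$ be one for $T$. By Proposition~\ref{prop:Lp}(a), $e:=\supp h$ is invariant. Proposition~\ref{prop:riesz}(a) gives $1\le m(1,T_e)<\infty$, so $T_e'$ has a non-zero positive fixed vector $g\in eL^{p'}(M)e$. Put $q=\supp g$ and $f=e-q$. For $0\le x\in fEf$ we have $\tr(gTx)=\tr(gx)=0$, whence $Tx\in fEf$. Thus $f$ is invariant. By Lemma~\ref{lem:corner}, applied in $eMe$, the operator $T_q$ fixes $qhq$. This vector has support $q$, and $T_q'g=g$. Therefore $T_q$ is recurrent.

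The operators $T_f$, $T_q$ and $T_{1-e}$ occur as quotients along the invariant chain
\[
\{0\}\subseteq fEf\subseteq\{x\in eEe:qxq=0\}\subseteq eEe
\subseteq\{x:(1-e)x(1-e)=0\}\subseteq E.
\]
Hence $m(1,T_f)+m(1,T_{1-e})<m(1,T)$, and the induction hypothesis applies to $T_f$ and $T_{1-e}$. Projections invariant under $T_f$ are invariant under $T$. If $e'$ is invariant under $T_{1-e}$, then Lemma~\ref{lem:corner} shows that the compression of $Tx$ by $1-e-e'$ vanishes for $0\le x\in(e+e')E(e+e')$. So $e+e'$ is invariant under $T$. It remains to concatenate the two chains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Take a chain as in Lemma~\ref{lem:chain}. Then $E$ is the direct sum of the spaces $E_{ij}=q_iEq_j+q_jEq_i$, $i\le j$. Let $T_{ij}\in\calL(E_{ij})$ be the diagonal blocks of $T$, so that $T_{ii}=T_{q_i}$, and put $T^\flat=\bigoplus T_{ij}$. By Lemma~\ref{lem:corner}, $T$ leaves each of the spaces
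\begin{equation}\label{eq:triangular}
\{x\in e_jEe_j:(1-e_i)x(1-e_i)=0\}=\bigoplus_{k\le i,\ k\le l\le j}E_{kl}
\end{equation}
invariant. Thus $T$ is triangular for the lexicographic order of the pairs $(i,j)$. Proposition~\ref{prop:riesz}(a) yields $r(T^\flat)=1$ and $m(\lambda,T^\flat)=m(\lambda,T)$ on $\bbT$.

To see that $T^\flat$ is positive, let $d_\varepsilon=\sum_i\varepsilon^iq_i$ and $D_\varepsilon x=d_\varepsilon xd_\varepsilon$ for $\varepsilon>0$. In $D_\varepsilon^{-1}TD_\varepsilon$, the block of $T$ from $E_{ij}$ to $E_{kl}$ is multiplied by $\varepsilon^{i+j-k-l}$. By \eqref{eq:triangular},
\[
T^\flat=\lim_{\varepsilon\downarrow0}D_\varepsilon^{-1}TD_\varepsilon
\]
in norm. Since $D_\varepsilon$ and its inverse are completely positive, $T^\flat$ inherits positivity, $2$-positivity and $2$-copositivity from $T$. If $T=T_1+T_2$ with positive summands, then each $e_i$ is invariant under both of them and $T^\flat=T_1^\flat+T_2^\flat$. So $2$-decomposability is inherited as well.

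Next let $i<j$. A self-adjoint $x\in E_{ij}$ equals $y+y^*$ with $y=q_ixq_j$. Proposition~\ref{prop:Lp}(c) and the positivity of $T^\flat$ give
\[
\pm T_{ij}^kx\le t\,T_{ii}^k|y^*|+t^{-1}T_{jj}^k|y|\qquad(t>0,\ k\in\bbN).
\]
Taking norms and optimising in $t$, we find $\norm{T_{ij}^kx}\le2\norm{T_{ii}^k}^{1/2}\norm{T_{jj}^k}^{1/2}\norm{x}$. Consequently $r(T_{ij})^2\le r(T_{ii})\,r(T_{jj})$.

Let $I$ be the set of all $i$ with $r(T_{ii})=1$, put $q=\sum_{i\in I}q_i$, and let $\widetilde T$ be the restriction of $T^\flat$ to $qEq$. All omitted blocks have spectral radius less than $1$, so the multiplicities on $\bbT$ do not change. For $i\in I$ the operator $T_{ii}$ is recurrent, say with fixed vectors $h_i$ and $g_i$. The sums $\sum_{i\in I}h_i$ and $\sum_{i\in I}g_i$ show that $\widetilde T$ is recurrent.
\end{proof}

\section{Two dimension estimates}
\label{sec:dimension}

Our first estimate rests on an assumption about the operator, and the second on an assumption about the algebra.

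\begin{theorem}[Eigenspaces of unital maps]\label{thm:unital}
Let $S$ be a unital positive map on a unital $C^*$-algebra $B$ which preserves a faithful state $\varphi$. Put $B_\lambda=\ker(\lambda-S)$ for $\lambda\in\bbT$ and assume that $m:=\dim B_1<\infty$.
\begin{enumerate}[\upshape(a)]
\item If $S$ is $2$-positive, then $\dim B_\lambda\le m$ for all $\lambda$. The span of the spaces $B_\lambda$ is a $*$-subalgebra on which $S$ acts as a $*$-automorphism.
\item If $S$ is $2$-decomposable, then $\dim B_\lambda\le4m$ for all $\lambda$.
\end{enumerate}
\end{theorem}

Part (a) uses multiplicative domains in the familiar way; compare \cite{EHK,AHK,Groh84}. We reduce (b) to (a) by a doubling construction of the kind used for reversible Jordan algebras \cite{HOS}.

Let $S=S_1+S_2$ be unital, with $S_1$ $2$-positive and $S_2$ $2$-copositive. On $B\oplus B^{\op}$ define
\begin{equation}\label{eq:doubling}
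\widehat S(x,y)=(S_1x+S_2y,\ S_2x+S_1y),\qquad\theta(x,y)=(y,x).
\end{equation}
A matrix $[y_{ij}]$ is positive over $B^{\op}$ if and only if $[y_{ji}]$ is positive over $B$. Hence $\widehat S$ is unital and $2$-positive. It commutes with the $*$-anti-automorphism $\theta$, and its restriction to $\Fix\theta$ is a copy of $S$. The next lemma controls how much the fixed space can grow.

\begin{lemma}\label{lem:real-form}
Let $\theta$ be a linear $*$-anti-automorphism of a unital $C^*$-algebra $C$ with $\theta^2=\mathrm{id}$. If $F=\Fix\theta$ is reflexive, then $\dim C\le4\dim F<\infty$.
\end{lemma}

\begin{proof}
The space $F$ contains the unital $C^*$-algebra generated by any of its self-adjoint elements, and it contains no copy of $c_0$. So these elements have finite spectrum, and orthogonal families of non-zero projections in $F$ are finite. Thus $1=e_1+\dots+e_k$ with minimal projections $e_i$ of $F$, and the self-adjoint part of $F\cap e_iCe_i$ is $\bbR e_i$.

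The set $C_\bbR=\{x:\theta(x)=x^*\}$ is a closed real $*$-subalgebra with $C=C_\bbR\oplus iC_\bbR$. It has the same self-adjoint elements as $F$. Put $C_{ij}=e_iC_\bbR e_j$. Every $x\in C_{ij}$ satisfies $x^*x=\norm{x}^2e_j$ and $xx^*=\norm{x}^2e_i$. Hence $C_{jj}$ is a real normed division algebra, and its dimension is at most $4$ by the Gelfand--Mazur theorem. If $0\ne x\in C_{ij}$, then $y\mapsto x^*y$ embeds $C_{ij}$ into $C_{jj}$. So $C$ is finite-dimensional.

Finally, $x\mapsto x+x^*$ embeds $\bigoplus_i\bbR e_i\oplus\bigoplus_{i<j}C_{ij}$ into the self-adjoint part of $F$. Therefore $\dim C\le4k+2\sum_{i<j}\dim_\bbR C_{ij}\le4\dim F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unital}]
(a) For $v\in B_\lambda$ the Schwarz inequality gives $S(v^*v)\ge(Sv)^*Sv=v^*v$. Equality holds since $\varphi$ is invariant and faithful. By \cite[Theorem~3.1]{Choi}, $S(xv)=S(x)S(v)$ for all $x\in B$. Thus $B_\mu B_\lambda\subseteq B_{\mu\lambda}$ and $B_\lambda^*=B_{\bar\lambda}$. This proves the second assertion and shows that $B_1$ is a $C^*$-algebra. So far we have not used that $m<\infty$.

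Write $1=e_1+\dots+e_k$ with minimal projections of $B_1$. If $v,w\in e_iB_\lambda e_j$, then $\norm{v}^2w=vv^*w\in\bbC v$. Hence $\dim B_\lambda$ is the cardinality of
\[
\Gamma=\{(i,j):e_iB_\lambda e_j\ne\{0\}\}.
\]
In particular $m=\sum_in_i$, where $n_i$ counts the indices $l$ with $e_iB_1e_l\ne\{0\}$. Let $a_i$ and $b_j$ be the numbers of elements of $\Gamma$ in row $i$ and in column $j$. If $v\in e_iB_\lambda e_j$ and $w\in e_iB_\lambda e_l$ are non-zero, then so is $v^*w\in e_jB_1e_l$. For $(i,j)\in\Gamma$ this shows $a_i\le n_j$, and symmetrically $b_j\le n_i$. We conclude that
\[
2|\Gamma|\le\sum_{(i,j)\in\Gamma}\Big(\frac{a_i}{b_j}+\frac{b_j}{a_i}\Big)
\le\sum_{(i,j)\in\Gamma}\Big(\frac{n_j}{b_j}+\frac{n_i}{a_i}\Big)\le2m.
\]

(b) The map $\widehat S$ preserves the faithful state $\frac12(\varphi\oplus\varphi)$. So $\Fix\widehat S$ is a $C^*$-algebra. It is invariant under $\theta$, and its $\theta$-fixed part has dimension $m$. By Lemma~\ref{lem:real-form}, $\dim\Fix\widehat S\le4m$. Now apply (a) to $\widehat S$ and embed $B_\lambda$ diagonally into $\ker(\lambda-\widehat S)$.
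\end{proof}

Grothendieck \cite{Grothendieck} proved that a closed subspace of $L^p[0,1]$ which consists of bounded functions is finite-dimensional. We adapt the usual proof of this fact to the algebra $N$ from Proposition~\ref{prop:raynaud}, for which $L^p(M)^\calU=L^p(N)$. Note that $N$ need not be of type~I when $M$ is.

\begin{theorem}[A Grothendieck theorem in type I]\label{thm:grothendieck}
Let $M$ be of type~I, let $h\in L^p(M)_+$ and $K>0$. If a linear subspace $V\subseteq N$ satisfies
\[
\norm{v}\le K\norm{h^{1/2}vh^{1/2}}_p\qquad\text{for all }v\in V,
\]
then $V$ is finite-dimensional.
\end{theorem}

\begin{proof}
We may assume that $\norm{h}_p=1$. The unit of $M$ is an orthogonal sum of abelian projections. By Proposition~\ref{prop:Lp}(b), a sum $e$ of finitely many of them, say $n$, satisfies $\norm{(1-e)h^{1/2}}_{2p}\le1/(4K)$. H\"older's inequality gives $\norm{h^{1/2}(v-eve)h^{1/2}}_p\le\norm{v}/(2K)$, so that
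\[
\norm{v}\le2K\norm{eve\,h^{1/2}}_{2p}\qquad(v\in V).
\]
Thus $W=eVe$ has the same dimension as $V$, and $\norm{w}\le2K\norm{wh^{1/2}}_{2p}$ on $W$. Let $\psi$ be the state $\tr(h^p\,\cdot\,)$ of $N$. Proposition~\ref{prop:Lp}(b), applied in $N$, provides $\delta>0$ such that $\delta\norm{w}^2\le\psi(w^*w)$ for all $w\in W$.

An irreducible representation sends abelian projections to projections of rank at most one. So all irreducible representations of $eMe$ have dimension at most $n$. By the Amitsur--Levitzki theorem, a $C^*$-algebra has this property if and only if it satisfies the standard polynomial identity of degree $2n$. This identity passes to $eM^\calU e$ and, being multilinear, to the weak$^*$ closure $eNe$.

Let $w_1,\dots,w_d\in W$ be orthonormal for the inner product defined by $\psi$. Take an irreducible representation $\pi$ of $eNe$ and a unit vector $\xi$. The map $c\mapsto\pi(\sum_ic_iw_i)\xi$ on $\bbC^d$ has norm at most $\delta^{-1/2}$ and rank at most $n$. Computing its Hilbert--Schmidt norm, we get $\sum_i\norm{\pi(w_i)\xi}^2\le n/\delta$. As $\pi$ and $\xi$ are arbitrary,
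\[
d=\psi\Big(\sum_iw_i^*w_i\Big)\le\Big\lVert\sum_iw_i^*w_i\Big\rVert\le n/\delta.\qedhere
\]
\end{proof}

\section{A Niiro--Sawashima theorem for $2$-decomposable operators}
\label{sec:ns}

We can now answer the first question from the introduction.

\begin{theorem}[Niiro--Sawashima on operator algebras]\label{thm:ns}
Let $E$ be a $C^*$-algebra or a space $L^p(M)$, and let $T\in\calL(E)$ be $2$-decomposable. Assume that $r(T)=1$ is a Riesz point. Then $T$ is quasi-compact, and
\[
m(\lambda,T)\le4\,m(1,T)\qquad\text{for all }\lambda\in\bbT.
\]
If $T$ is $2$-positive, there is a $*$-automorphism $\alpha$ of a finite-dimensional $C^*$-algebra such that
\[
m(\lambda,T)=\dim\ker(\lambda-\alpha)\le m(1,T)\qquad\text{for all }\lambda\in\bbT.
\]
\end{theorem}

\begin{remarks}
(a) Every $\alpha$ as above satisfies the assumptions itself, so the description in the $2$-positive case is complete. For quantum channels on matrix algebras, the possible peripheral spectra were determined in \cite{WPG}.

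(b) The decomposable map $x\mapsto\operatorname{Tr}(x)1-x$ on $M_2(\bbC)$ has $m(1,T)=1$ and $m(-1,T)=3$. We do not know whether the factor $4$ can be lowered to $3$.

(c) Schwarz maps need not be $2$-positive, and we do not claim that Theorem~\ref{thm:ns} covers every map to which Groh's theorem applies.
\end{remarks}

The following lemma carries eigenvectors of $T^\calU$ from $L^p(N)$ into the algebra $N$. It only requires positivity, and we will use it again in the next section.

\begin{lemma}\label{lem:domination}
Let $T$ be a recurrent operator on $L^p(M)$ with $r(T)=1$ and $m(1,T)<\infty$. Then $1$ is a first order pole. Moreover, there are a fixed vector $h\ge0$ with support $1$ and a constant $K$ with the following property. If $s$ denotes the support of $h$ in $N$, then for $\lambda\in\bbT$ every $u\in\ker(\lambda-T^\calU)$ has the form
\[
u=h^{1/2}vh^{1/2}\qquad\text{with }v\in sNs,\quad\norm{v}\le K\norm{u}.
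\]
\end{lemma}

\begin{proof}
Let $h_0$ and $g$ be positive fixed vectors of $T$ and $T'$ with support $1$. Let $k$ be the pole order and $P$ the spectral projection at $1$. The operator
\[
Q=(T-1)^{k-1}P=\lim_{r\downarrow1}(r-1)^k(r-T)^{-1}
\]
is positive and non-zero. If $k\ge2$, then $\tr(gQx)=0$ and hence $Qx=0$ for all $x\ge0$, which is absurd. So $k=1$, and $P=Q$ is positive.

The range of $P$ therefore has a basis $h_1,\dots,h_m$ of positive fixed vectors. Put $h=h_0+\dots+h_m$. The coordinate functionals are bounded, so there is $c>0$ such that $Px\le c\norm{x}h$ for all $x\ge0$. This inequality passes to $P^\calU$.

Let $T^\calU u=\lambda u$ and $b=\frac12(|u|+|u^*|)$. For $\zeta\in\bbT$ and $n\ge0$ we have $\re(\zeta\lambda^{-n}u)\le b$ by Proposition~\ref{prop:Lp}(c), and thus $\re(\zeta u)\le(T^\calU)^nb$. Multiply by $(r-1)r^{-n-1}$, sum over $n$ and let $r\downarrow1$. This gives
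\[
\re(\zeta u)\le P^\calU b\le c\norm{u}h .
\]
Taking $\zeta=\pm1,\pm i$ and using Proposition~\ref{prop:Lp}(a), we obtain the claim with $K=2c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ns}]
If $E$ is a $C^*$-algebra $A$, we replace $T$ by $T'$, which acts on $A'=L^1(A'')$ and has the same multiplicities. So let $E=L^p(M)$. By Theorem~\ref{thm:reduction} we may assume that $T$ is recurrent. Choose $h$ and $s$ as in Lemma~\ref{lem:domination}, and a positive fixed vector $g$ of $T'$ with support $1$ and $\tr(gh)=1$. Put $B=sNs$ and $j(v)=h^{1/2}vh^{1/2}$.

Write $T=T_1+T_2$ with $T_1$ $2$-positive and $T_2$ $2$-copositive. Each $T_i^\calU$ leaves the order interval $[0,h]$ invariant. By Propositions~\ref{prop:Lp}(a) and~\ref{prop:raynaud}, the equations $jS_i=T_i^\calU j$ define a $2$-positive map $S_1$ and a $2$-copositive map $S_2$ on $B$. Their sum $S$ is unital. Lemma~\ref{lem:domination} says that
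\begin{equation}\label{eq:eigenspaces}
j\big(\ker(\lambda-S)\big)=\ker(\lambda-T^\calU)\qquad(\lambda\in\bbT).
\end{equation}
In particular $\dim\Fix S=m(1,T)$, by Proposition~\ref{prop:riesz}(b).

Composing $j$ with the functional $(x_n)^\calU\mapsto\lim_\calU\tr(gx_n)$, we obtain an $S$-invariant state $\varphi$ of $B$. We show that it is faithful. Let $0\le v\le s$ and $\varphi(v)=0$. Represent $j(v)$ and $h-j(v)$ by positive sequences $(x_n)$ and $(y_n)$, and put $b_n=x_n+y_n$. Then $x_n=b_n^{1/2}a_nb_n^{1/2}$ with $0\le a_n\le1$ in $M$. The sequence $(b_n^{1/2})$ represents the positive square root of $h$ in $L^{2p}(N)$. Hence $j(v)$ is also represented by $(h^{1/2}a_nh^{1/2})$. The element $\omega=h^{1/2}gh^{1/2}$ of $L^1(M)_+$ has support $1$, and $\lim_\calU\tr(\omega a_n)=\varphi(v)=0$. Proposition~\ref{prop:Lp}(b) gives $\lim_\calU\norm{a_n^{1/2}h^{1/2}}_{2p}=0$. So $j(v)=0$ and $v=0$.

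Theorem~\ref{thm:unital} and \eqref{eq:eigenspaces} now show that $\dim\ker(\lambda-T^\calU)\le4m(1,T)$ for $\lambda\in\bbT$. By Proposition~\ref{prop:riesz}(b), $T$ is quasi-compact. Its poles on $\bbT$ are of first order by \eqref{eq:resolvent}, so $m(\lambda,T)=\dim\ker(\lambda-S)$ on $\bbT$.

If $T$ is $2$-positive, take $T_2=0$. Only finitely many of the spaces $\ker(\lambda-S)$, $\lambda\in\bbT$, are non-zero. By Theorem~\ref{thm:unital}(a), the restriction of $S$ to their span is the required automorphism.
\end{proof}

\section{Positive operators and algebras of type I}
\label{sec:type-I}

We turn to the second question. Recall that a $C^*$-algebra $A$ is of type~I if and only if the von Neumann algebra $A''$ is of type~I.

\begin{theorem}[A spectral characterisation of type I]\label{thm:type-I}
Let $E$ be a $C^*$-algebra $A$ or a space $L^p(M)$. The following are equivalent:
\begin{enumerate}[\upshape(i)]
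\item The $C^*$-algebra $A$, respectively the von Neumann algebra $M$, is of type~I.
\item Every positive $T\in\calL(E)$ for which $r(T)=1$ is a Riesz point is quasi-compact.
\end{enumerate}
Suppose that {\upshape(i)} fails, and let $\Lambda\subseteq\bbT\setminus\{1\}$ be non-empty, compact and invariant under conjugation. Then there is a positive power bounded $T\in\calL(E)$ with peripheral spectrum $\{1\}\cup\Lambda$, such that $m(1,T)=1$ and $m(\lambda,T)=\infty$ for all $\lambda\in\Lambda$.
\end{theorem}

The examples come from the positive projections onto spin factors of Effros and St{\o}rmer \cite{ES}; see also \cite{Stormer}. Let $\mathcal V=\bbC\oplus\ell^2$ be ordered by the cone of all real pairs $(t,\xi)$ with $\norm{\xi}\le t$.

\begin{proposition}\label{prop:spin}
If {\upshape(i)} fails, there are bounded positive maps $\iota:\mathcal V\to E$ and $\kappa:E\to\mathcal V$ with $\kappa\iota=\mathrm{id}$.
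\end{proposition}

\begin{proof}
The CAR algebra $\mathcal C$ contains a sequence $(c_k)$ of anticommuting self-adjoint unitaries. For real $\xi\in\ell^2$, the element $c(\xi)=\sum_k\xi_kc_k$ is self-adjoint with square $\norm{\xi}^2$. The tracial state $\tau$ satisfies $\tau(c_k)=0$ and $\tau(c_kc_l)=\delta_{kl}$.

First let $E=L^p(M)$. Some non-zero corner $eMe$ is $\sigma$-finite and of type $\mathrm{II}_1$ or III. It has a faithful normal state $\varphi$ whose centraliser is of type $\mathrm{II}_1$. In the first case take a trace; in the second case this is \cite[Theorem~11.1]{HS}. Repeated halving of projections embeds $\mathcal C$ unitally into the centraliser, and $\varphi$ restricts to $\tau$. The density $d\in L^1(M)$ of $\varphi(e\,\cdot\,e)$ commutes with all $c_k$. Put $h=d^{1/p}$ and $g=d^{1/p'}$, with $g=1$ if $p=1$, and define
\[
\iota(t,\xi)=\big(te+c(\xi)\big)h,\qquad
\kappa(x)=\Big(\tr(gx),\big(\tr(gc_kx)\big)_k\Big).
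\]
The map $\iota$ is positive because the two factors commute. For real unit vectors $\xi$ we have $g(1\pm c(\xi))\ge0$. So $\kappa$ takes values in $\mathcal V$, and it is bounded and positive. The values of $\tau$ above give $\kappa\iota=\mathrm{id}$.

Now let $E=A$. By the theorem of Glimm and Sakai, there are a $C^*$-subalgebra $B\subseteq A$ and a surjective $*$-homomorphism $\pi:B\to\mathcal C$ \cite[Sections~6.7 and~6.8]{Pedersen}. Since $\mathcal C$ is separable and nuclear, $\pi$ has a completely positive right inverse $\rho$ \cite{CE76}. The weak closure $\mathcal R$ of $\mathcal C$ in the tracial representation is injective. So $\pi$ extends to a completely positive map $\widetilde\pi:A\to\mathcal R$. The maps
\[
\iota(t,\xi)=\rho\big(t1+c(\xi)\big),\qquad
\kappa(x)=\Big(\tau(\widetilde\pi x),\big(\tau(c_k\widetilde\pi x)\big)_k\Big)
\]
have the required properties, for the same reasons as before.
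\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:type-I}]
``(i) $\Rightarrow$ (ii)'': After dualising if necessary, we have $E=L^p(M)$ with $M$ of type~I. Corners of $M$ are of type~I, so by Theorem~\ref{thm:reduction} we may assume that $T$ is recurrent. For $\lambda\in\bbT$, Lemma~\ref{lem:domination} shows that
\[
V=\{v\in sNs:h^{1/2}vh^{1/2}\in\ker(\lambda-T^\calU)\}
\]
is isomorphic to $\ker(\lambda-T^\calU)$ and satisfies the assumption of Theorem~\ref{thm:grothendieck}. Hence this kernel is finite-dimensional, and Proposition~\ref{prop:riesz}(b) applies.

``(ii) $\Rightarrow$ (i)'': It suffices to prove the last assertion. Let $O\in\calL(\ell^2)$ be a direct sum of plane rotations, each repeated infinitely often, whose eigenvalues form a dense subset of $\Lambda$. Then $1\oplus O$ is positive on $\mathcal V$. The operator $T=\iota(1\oplus O)\kappa$ is positive. With respect to $E=\iota(\mathcal V)\oplus\ker\kappa$ it is similar to $1\oplus O\oplus0$, so it has the stated properties.
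\end{proof}

The two theorems yield a noncommutative version of Lin's result \cite{Lin}.

\begin{corollary}[Uniform ergodicity]
Let $T$ be a positive operator on a $C^*$-algebra or on $L^p(M)$ whose Ces\`aro means converge in norm to an operator of finite rank. If $T$ is $2$-decomposable or the algebra is of type~I, then $T$ is power bounded and its essential spectral radius is less than $1$.
\end{corollary}

\begin{proof}
By the uniform ergodic theorem, $r(T)\le1$, and $1$ is either in the resolvent set or a Riesz point of pole order one. In the first case $r(T)<1$. In the second case $T$ is quasi-compact, and all its poles on $\bbT$ are of first order by \eqref{eq:resolvent}.
\end{proof}

\section{Long-time behaviour of smoothing Markov operators}
\label{sec:kl}

Let $E=L^1(M)$ and $D=\{x\in E_+:\tr x=1\}$. A \emph{Markov operator} is a positive $T\in\calL(E)$ with $T'1=1$; it is a contraction. We call it \emph{smoothing} if there are a weakly compact set $\mathcal K\subseteq E$ and a number $\eta<1$ such that
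\[
\limsup_{n\to\infty}\dist(T^nx,\mathcal K)\le\eta\qquad\text{for all }x\in D.
\]
It is \emph{constrictive} if this holds with a norm compact set $\mathcal K$ and $\eta=0$. We write $E_0$ for the closed subspace $\{x:T^nx\to0\}$.

\begin{theorem}[Komorn\'{\i}k--Lasota on operator algebras]\label{thm:kl}
Let $T$ be a smoothing Markov operator on $E=L^1(M)$. Assume that $T$ is $2$-decomposable or that $M$ is of type~I. Then $E=G\oplus E_0$, where $G$ is spanned by finitely many eigenvectors with eigenvalues in $\bbT$. In particular, $T$ is constrictive.

If $M$ is not of type~I, then some smoothing Markov operator on $L^1(M)$ is not constrictive.
\end{theorem}

We first replace $\mathcal K$ by an invariant order interval. Reductions of this kind are due to Emel'yanov and Wolff \cite{EW,Emelyanov}; we prove the version that we need. For self-adjoint $y\in E$ put
\[
\nu(y)=\norm{y_+}=\sup\{\tr(ay):0\le a\le1\}.
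\]
The functional $\nu$ is sublinear and increasing, and $\nu(Ty)\le\nu(y)\le\norm{y}$.

\begin{lemma}\label{lem:attractor}
If $T$ is a smoothing Markov operator, there is a fixed vector $h\ge0$ such that $\nu(T^nx-h)\to0$ for all $x\in D$.
\end{lemma}

\begin{proof}
By Akemann's criterion \cite[Theorem~III.5.4]{Takesaki}, there is $\omega\in E_+$ such that $\sup_{y\in\mathcal K}|\tr(ey)|\to0$ for projections $e$ with $\tr(e\omega)\to0$. For $x\in D$ and $c>0$, the support $e$ of $(x-c\omega)_+$ satisfies $\tr(e\omega)\le1/c$ and $\nu(x-c\omega)\le\tr(ex)$. Increasing $\eta<1$ slightly and taking $w=c\omega$ with $c$ large, we obtain
\begin{equation}\label{eq:smoothing}
\limsup_{n\to\infty}\nu(T^nx-w)\le\eta\qquad(x\in D).
\end{equation}

The supports of the positive fixed vectors form a directed set. From now on let $e$ be its supremum and $f=1-e$. Since $T'f$ annihilates all these vectors, $T'f\le f$. So $(T')^nf$ decreases to some $b$ with $0\le b\le f$ and $T'b=b$. We claim that $b=0$.

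Let $x\in D$, and let $\psi$ be a weak$^*$ cluster point, in the dual of $M$, of the Ces\`aro means of $(T^nx)$. This is a $T'$-invariant state with $\psi(a)\le\tr(aw)+\eta$ for $0\le a\le1$. Let $\psi_{\mathrm n}$ and $\psi_{\mathrm s}$ be its normal and singular parts. There is a net of projections $a_i\downarrow0$ with $\psi_{\mathrm s}(a_i)=\norm{\psi_{\mathrm s}}$, by \cite[Theorem~III.3.8]{Takesaki}. Hence $\norm{\psi_{\mathrm s}}\le\eta$. The functional $\psi_{\mathrm n}\circ T'$ is normal and dominated by $\psi$, hence by $\psi_{\mathrm n}$. Both have the same value at $1$, so $\psi_{\mathrm n}$ is invariant and $\psi_{\mathrm n}(f)=0$. It follows that $\tr(bx)=\psi(b)\le\eta\norm{b}$. As $x\in D$ was arbitrary, $b=0$.

Thus $\tr(fT^nw)\to0$, and H\"older's inequality gives $\dist(T^nw,eEe)\to0$. The spaces $y^{1/2}My^{1/2}$, with $y\ge0$ fixed under $T$, have dense union in $eEe$. So there are $n_0$ and a fixed vector $h_1\ge0$ with $\nu(T^{n_0}w-h_1)<1-\eta$. Put
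\[
\gamma(t)=\sup_{x\in D}\lim_{n\to\infty}\nu(T^nx-th_1)\qquad(t\ge0).
\]
This function is continuous and decreasing, and $\vartheta:=\gamma(1)<1$ by \eqref{eq:smoothing}.

Suppose that $\gamma(t)<\beta$ and let $x\in D$. For large $n$, the vector $z=(T^nx-th_1)_+$ has norm at most $\beta$, and
\[
T^{n+k}x-(t+\beta)h_1\le T^kz-\norm{z}h_1\qquad(k\in\bbN).
\]
Hence $\gamma(t+\beta)\le\vartheta\beta$. By continuity this also holds if $\gamma(t)=\beta$. Induction gives $\gamma(1+\vartheta+\dots+\vartheta^{k-1})\le\vartheta^k$, so $h=h_1/(1-\vartheta)$ is as required.
\end{proof}

In the $2$-decomposable case we use the space of bounded backward orbits of $T'$, which is the asymptotic lift of Arveson and St{\o}rmer \cite{Arveson,AS}.

\begin{proof}[Proof of Theorem~\ref{thm:kl}]
Take $h$ from Lemma~\ref{lem:attractor}, let $s$ be its support in $N$, and put $j(v)=h^{1/2}vh^{1/2}$ for $v\in sNs$. For $k\ge0$ define a contraction $\Phi_k:E\to E^\calU$ by $\Phi_kx=(T^{n-k}x)^\calU$, ignoring the terms with $n<k$. Since $\Phi_k=\Phi_{k+1}T$, the ranges increase; let $X$ be their union. The kernel of $\Phi_0$ is $E_0$.

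If $x$ is self-adjoint, Lemma~\ref{lem:attractor} applied to $(T^lx)_\pm$ gives $\pm\Phi_kx\le\norm{T^lx}h$ for every $l$. Letting $l\to\infty$, we get $\pm\Phi_kx\le\norm{\Phi_kx}h$. By Proposition~\ref{prop:Lp}(a),
\begin{equation}\label{eq:tail}
\text{every }u\in X\text{ equals }j(v)\text{ for some }v\in sNs\text{ with }\norm{v}\le2\norm{u}.
\end{equation}
We claim that $X$ is finite-dimensional. If $M$ is of type~I, this follows from Theorem~\ref{thm:grothendieck}.

Now let $T$ be $2$-decomposable. The map $j$ is weak$^*$-to-weak continuous, so \eqref{eq:tail} implies that the closure of $X$ is reflexive. Consider the unital, normal, $2$-decomposable map $S(a_k)_{k\ge0}=(T'a_{k+1})_{k\ge0}$ on $B=\ell^\infty(M)$. The map $\chi\mapsto(\chi\circ\Phi_k)_k$ is a contraction from $X'$ to $\Fix S$. It has a contractive inverse, which sends $(a_k)$ to the functional $(x_n)^\calU\mapsto\lim_\calU\tr(a_nx_n)$. So $\Fix S\cong X'$ is reflexive.

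Form $\widehat S$ and $\theta$ as in \eqref{eq:doubling}. Let $Q$ be the pointwise weak$^*$ limit along $\calU$ of the Ces\`aro means of $\widehat S$. It is a unital $2$-positive projection onto $C=\Fix\widehat S$ and commutes with $\theta$. With the product $Q(ab)$ of Choi and Effros \cite{CE77}, the space $C$ is a $C^*$-algebra. Here the Schwarz inequality suffices. Indeed, the form
\[
(x,y)\mapsto Q\big(x^*y-(Qx)^*Qy\big)
\]
is positive and vanishes at $(a,a)$ for $a\in C$. So $Q(a^*y)=Q(a^*Qy)$ by the Cauchy--Schwarz inequality, which gives associativity, and $a^*a\le Q(a^*a)$ gives the $C^*$-identity. For this product $\theta$ is a $*$-anti-automorphism of $C$, and its fixed space is a copy of $\Fix S$. Lemma~\ref{lem:real-form} proves the claim.

Thus $E/E_0$ is finite-dimensional. For the norm $\lim_n\norm{T^nx}$, the operator $T$ acts on it as an isometry, so there is a basis of eigenvectors with eigenvalues in $\bbT$. We lift these to $E$. For $x\in D$ and projections $e_i\downarrow0$, Lemma~\ref{lem:attractor} gives $\sup_n\tr(e_iT^nx)\to0$. So all orbits of $T$ are relatively weakly compact \cite[Theorem~III.5.4]{Takesaki}, and $\bar\lambda T$ is mean ergodic for each $\lambda\in\bbT$. If $Tx-\lambda x\in E_0$, the Ces\`aro means of $\bar\lambda T$ at $x$ converge to an element of $\ker(\lambda-T)\cap(x+E_0)$. This proves $E=G\oplus E_0$. A sufficiently large ball of $G$ attracts the orbit of every $x\in D$.

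Finally, let $M$ not be of type~I, and take the maps constructed in Proposition~\ref{prop:spin} for $p=1$. Then $T=\iota\kappa$ is a Markov operator and a projection. The set $T(D)$ is the image under $\iota$ of $\{(1,\xi):\xi\text{ real},\ \norm{\xi}\le1\}$. It is weakly compact but not compact, and it consists of fixed vectors in $D$. So $T$ is smoothing but not constrictive.
\end{proof}

\appendix

\section{Noncommutative $L^p$-spaces, ultrapowers and Riesz points}

\subsection*{Haagerup's spaces}

We refer to \cite{Terp} for the construction. The spaces $L^p(M)$ and $M=L^\infty(M)$ lie in a common $*$-algebra of measurable operators, in which polar decompositions, powers of positive elements and H\"older's inequality are available. The dual of $L^p(M)$ is $L^{p'}(M)$, with $1/p+1/p'=1$, under the pairing $\tr(gx)$. One has $eL^p(M)e=L^p(eMe)$ for projections $e\in M$, and $M_2(L^p(M))=L^p(M_2(M))$.

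\begin{proposition}\label{prop:Lp}
Let $h\in L^p(M)_+$ have support $s$.
\begin{enumerate}[\upshape(a)]
\item The map $j(a)=h^{1/2}ah^{1/2}$ is injective on $sMs$, has dense range in $sL^p(M)s$, and maps the order interval $[0,s]$ onto $[0,h]$. An element of $sMs$, or a $2\times2$ matrix over it, is positive if and only if its image is. If $\pm x\le h$, then $x=j(a)$ for a self-adjoint contraction $a\in sMs$; in particular $\norm{x}\le\norm{h}$.
\item Let $\omega\in L^1(M)_+$ have support $s$. If $(a_i)$ is a bounded net in $M$ with $\tr(\omega a_i^*a_i)\to0$, then $\norm{a_ih^{1/2}}_{2p}\to0$.
\item For $y\in L^p(M)$ and $t>0$ one has $\pm(y+y^*)\le t|y^*|+t^{-1}|y|$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The unique factorisation of the elements of $[0,h]$ is standard; see \cite{Schmitt}. Density follows by duality, since $h^{1/2}gh^{1/2}=0$ forces $sgs=0$. The other assertions follow from the factorisation, applied also to $h\otimes1$ over $M_2(M)$.

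(b) The assumption means that $a_is\to0$ $\sigma$-strongly. On bounded sets, this implies $\norm{a_isy}_r\to0$ for all $y\in L^r(M)$, $r<\infty$ \cite[Lemma~2.3]{Junge}.

(c) Write $y=w|y|$ and expand $zz^*\ge0$ for $z=(t^{1/2}w\mp t^{-1/2})|y|^{1/2}$.
\end{proof}

\subsection*{Ultrapowers}

The ultrapower $X^\calU$ of a Banach space $X$ consists of the classes $(x_n)^\calU$ of bounded sequences, with norm $\lim_\calU\norm{x_n}$. It contains $X$ as the constant sequences, and $T\in\calL(X)$ acts termwise as an operator $T^\calU$. The next result is due to Groh \cite{Groh84b} for preduals and to Raynaud \cite{Raynaud} in general.

\begin{proposition}\label{prop:raynaud}
There are a von Neumann algebra $N$, containing $M^\calU$ as a weak$^*$ dense unital $C^*$-subalgebra, and isometric identifications $L^r(M)^\calU=L^r(N)$ for $1\le r<\infty$. Adjoints, products between these spaces, and products with elements of $M^\calU$ are computed termwise. The positive elements are the classes of positive sequences.
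\end{proposition}

A positive $2\times2$ matrix over $L^p(N)$ has the form $y^*y$ with entries of $y$ in $L^{2p}(N)$. So the positive matrices are exactly the classes of sequences of positive matrices. Hence $2$-positivity and $2$-copositivity pass from $T$ to $T^\calU$.

\subsection*{Riesz points}

\begin{proposition}\label{prop:riesz}
Let $T$ be a bounded operator on a Banach space $X$ with $r(T)\le1$, and let $\lambda\in\bbT$.
\begin{enumerate}[\upshape(a)]
\item Let $\{0\}=X_0\subseteq\dots\subseteq X_n=X$ be closed invariant subspaces, and let $T_k$ be the operator induced on $X_k/X_{k-1}$. Then $r(T)=\max_kr(T_k)$ and $m(\lambda,T)=\sum_km(\lambda,T_k)$.
\item One has $m(\lambda,T)<\infty$ if and only if $\ker(\lambda-T^\calU)$ is finite-dimensional. If $\lambda$ is a first order pole, this dimension equals $m(\lambda,T)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We have $r(T_k)\le r(T)$, and $\mu-T$ is invertible, or Fredholm, whenever all $\mu-T_k$ are. This gives the formula for $r(T)$. It also shows that $m(\lambda,T)$ is finite if all $m(\lambda,T_k)$ are. Conversely, let $m(\lambda,T)<\infty$. By analytic continuation from $|\mu|>1$, the resolvent leaves each $X_k$ invariant in a punctured neighbourhood of $\lambda$. The spectral projection of $T$ therefore induces those of the $T_k$, and the ranks add up.

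(b) This is \cite[Corollary~3.2]{Glueck}, in the form given in \cite[Propositions~A.1 and~A.2]{AG}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHK} S.~Albeverio and R.~H{\o}egh-Krohn. Frobenius theory for positive maps of von Neumann algebras. \emph{Comm. Math. Phys.}, 64:83--94, 1978.

\bibitem{AG} S.~Arora and J.~Gl\"uck. Spectrum and convergence of eventually positive operator semigroups. \emph{Semigroup Forum}, 103:791--811, 2021.

\bibitem{Arveson} W.~Arveson. The asymptotic lift of a completely positive map. \emph{J. Funct. Anal.}, 248:202--224, 2007.

\bibitem{AS} W.~Arveson and E.~St{\o}rmer. Asymptotic lifts of positive linear maps. \emph{Pacific J. Math.}, 233:1--14, 2007.

\bibitem{Caselles} V.~Caselles. On the peripheral spectrum of positive operators. \emph{Israel J. Math.}, 58:144--160, 1987.

\bibitem{Choi} M.-D.~Choi. A Schwarz inequality for positive linear maps on $C^*$-algebras. \emph{Illinois J. Math.}, 18:565--574, 1974.

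\bibitem{CE76} M.-D.~Choi and E.~G.~Effros. The completely positive lifting problem for $C^*$-algebras. \emph{Ann. of Math.}, 104:585--609, 1976.

\bibitem{CE77} M.-D.~Choi and E.~G.~Effros. Injectivity and operator spaces. \emph{J. Funct. Anal.}, 24:156--209, 1977.

\bibitem{ES} E.~G.~Effros and E.~St{\o}rmer. Positive projections and Jordan structure in operator algebras. \emph{Math. Scand.}, 45:127--138, 1979.

\bibitem{Emelyanov} E.~Yu.~Emel'yanov. \emph{Non-spectral asymptotic analysis of one-parameter operator semigroups}. Birkh\"auser, 2007.

\bibitem{EW} E.~Yu.~Emel'yanov and M.~P.~H.~Wolff. Asymptotic behavior of Markov semigroups on preduals of von Neumann algebras. \emph{J. Math. Anal. Appl.}, 314:749--763, 2006.

\bibitem{EHK} D.~E.~Evans and R.~H{\o}egh-Krohn. Spectral properties of positive maps on $C^*$-algebras. \emph{J. London Math. Soc.}, 17:345--355, 1978.

\bibitem{Glueck} J.~Gl\"uck. Spectral gaps for hyperbounded operators. \emph{Adv. Math.}, 362:106958, 2020.

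\bibitem{GHK} J.~Gl\"uck, P.~Hermle, and H.~Kreidler. Uniform ergodic theorems for semigroup representations. arXiv:2408.08961.

\bibitem{GW} J.~Gl\"uck and M.~P.~H.~Wolff. Long-term analysis of positive operator semigroups via asymptotic domination. arXiv:1802.05364.

\bibitem{Groh83} U.~Groh. On the peripheral spectrum of uniformly ergodic positive operators on $C^*$-algebras. \emph{J. Operator Theory}, 10:31--37, 1983.

\bibitem{Groh84} U.~Groh. Uniformly ergodic maps on $C^*$-algebras. \emph{Israel J. Math.}, 47:227--235, 1984.

\bibitem{Groh84b} U.~Groh. Uniform ergodic theorems for identity preserving Schwarz maps on $W^*$-algebras. \emph{J. Operator Theory}, 11:395--404, 1984.

\bibitem{Grothendieck} A.~Grothendieck. Sur certains sous-espaces vectoriels de $L^p$. \emph{Canad. J. Math.}, 6:158--160, 1954.

\bibitem{HS} U.~Haagerup and E.~St{\o}rmer. Equivalence of normal states on von Neumann algebras and the flow of weights. \emph{Adv. Math.}, 83:180--262, 1990.

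\bibitem{HOS} H.~Hanche-Olsen and E.~St{\o}rmer. \emph{Jordan operator algebras}. Pitman, 1984.

\bibitem{Junge} M.~Junge. Doob's inequality for non-commutative martingales. \emph{J. Reine Angew. Math.}, 549:149--190, 2002.

\bibitem{KLu} K.~Kielanowicz and A.~{\L}uczak. Ergodic properties of Markov semigroups in von Neumann algebras. \emph{Publ. Mat.}, 64:283--331, 2020.

\bibitem{Kom} J.~Komorn\'{\i}k. Asymptotic periodicity of the iterates of weakly constrictive Markov operators. \emph{T\^ohoku Math. J.}, 38:15--27, 1986.

\bibitem{KL} J.~Komorn\'{\i}k and A.~Lasota. Asymptotic decomposition of Markov operators. \emph{Bull. Polish Acad. Sci. Math.}, 35:321--327, 1987.

\bibitem{LLY} A.~Lasota, T.-Y.~Li, and J.~A.~Yorke. Asymptotic periodicity of the iterates of Markov operators. \emph{Trans. Amer. Math. Soc.}, 286:751--764, 1984.

\bibitem{Lin} M.~Lin. Quasi-compactness and uniform ergodicity of positive operators. \emph{Israel J. Math.}, 29:309--311, 1978.

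\bibitem{LS} H.~P.~Lotz and H.~H.~Schaefer. \"Uber einen Satz von F.~Niiro und I.~Sawashima. \emph{Math. Z.}, 108:33--36, 1968.

\bibitem{Nagel} R.~Nagel, editor. \emph{One-parameter semigroups of positive operators}. Lecture Notes in Math. 1184. Springer, 1986.

\bibitem{NS} F.~Niiro and I.~Sawashima. On the spectral properties of positive irreducible operators in an arbitrary Banach lattice and problems of H.~H.~Schaefer. \emph{Sci. Pap. Coll. Gen. Educ., Univ. Tokyo}, 16:145--183, 1966.

\bibitem{Pedersen} G.~K.~Pedersen. \emph{$C^*$-algebras and their automorphism groups}. Academic Press, 1979.

\bibitem{Raynaud} Y.~Raynaud. On ultrapowers of non commutative $L_p$ spaces. \emph{J. Operator Theory}, 48:41--68, 2002.

\bibitem{Schaefer} H.~H.~Schaefer. \emph{Banach lattices and positive operators}. Springer, 1974.

\bibitem{Schmitt} L.~M.~Schmitt. The Radon--Nikodym theorem for $L^p$-spaces of $W^*$-algebras. \emph{Publ. Res. Inst. Math. Sci.}, 22:1025--1034, 1986.

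\bibitem{Stormer} E.~St{\o}rmer. Decomposition of positive projections on $C^*$-algebras. \emph{Math. Ann.}, 247:21--41, 1980.

\bibitem{Takesaki} M.~Takesaki. \emph{Theory of operator algebras I}. Springer, 1979.

\bibitem{Terp} M.~Terp. \emph{$L^p$ spaces associated with von Neumann algebras}. Notes, University of Copenhagen, 1981.

\bibitem{WPG} M.~M.~Wolf and D.~P\'erez-Garc\'{\i}a. The inverse eigenvalue problem for quantum channels. arXiv:1005.4545.

\end{thebibliography}

\end{document}
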